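\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\def\eqn#1{eq.~(\ref{#1})}
\def\sect#1{section~\ref{#1}}
\def\cE{\mathcal{E}}
\def\cV{\mathcal{V}}
\def\cU{\mathcal{U}}
\def\cR{\mathcal{R}}
\def\cA{\mathcal{A}}
\def\Fib{\mathrm{Fib}}
\def\Span{\mathrm{span}}

\begin{document}

\begin{center}
{\Large\bfseries Steinmann hexagon functions and\\
the extended Steinmann relations at all loops}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We show that the six-particle amplitude of planar ${\cal N}=4$
super-Yang-Mills theory obeys the extended Steinmann relations at every loop
order, provided that it is a hexagon function and obeys the ordinary Steinmann
relations. The extended relations are a conjecture on which all computations
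beyond five loops have relied. We first classify, at every weight, the
Steinmann hexagon functions that violate them. Every violation comes from
harmonic polylogarithms in a single cross ratio, multiplied by logarithms. At
weight $n$ there are exactly $3(2^{n-1}+1-\Fib_{n+2})$ independent violating
symbols, where $\Fib_n$ is the Fibonacci sequence. We then show that every
violation is visible in a strict collinear limit. The vanishing of the
remainder function in these limits excludes all violations from the MHV
amplitude. The same follows for the NMHV amplitude from its collinear limit and
its final-entry condition. The results for the amplitudes hold at function
level, including all terms proportional to zeta values.
\end{abstract}

\tableofcontents

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

Since the early days of $S$-matrix theory it has been understood that causality
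restricts the discontinuities of a scattering amplitude. The best known
restriction is due to Steinmann~\cite{Steinmann}: an amplitude has no double
discontinuity in partially overlapping channels. In recent years this statement
has become a practical tool for computing amplitudes in planar ${\cal N}=4$
super-Yang-Mills theory.

The first nontrivial amplitude of this theory involves six particles. In the
maximally-helicity-violating (MHV) configuration it is described by a remainder
function $R_6$ of three cross ratios $u,v,w$. The two-loop
result~\cite{GSVV} led to the conjecture that $R_6$ is a polylogarithm in a
fixed alphabet of nine letters at every loop order~\cite{DDH}. Dixon, Drummond,
von Hippel and Pennington~\cite{DDvHP} introduced the corresponding space of
{\it hexagon functions}, classified it through weight five, and used it to
determine $R_6$ at three loops. Four loops followed~\cite{DDDP}. Five loops
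were reached once the Steinmann relations had been imposed on the function
space~\cite{CDMvH}. With $a=u/(vw)$, $b=v/(wu)$ and $c=w/(uv)$, they forbid two
different letters from $\{a,b,c\}$ in the first two entries of the symbol.

All further progress has used a stronger property. It was observed that the
same pairs of letters are absent from {\it any} two adjacent entries, and these
{\it extended Steinmann relations} were conjectured to hold to all
orders~\cite{Cosmic}. They are closely related to cluster
adjacency~\cite{DFG}. With their help the MHV amplitude has been computed
through nine loops~\cite{SixSeven,DixonLiu,Nine} and the next-to-MHV (NMHV)
amplitude through seven~\cite{DixonDulat}. Very recently the symbols of both
were obtained through eleven loops~\cite{HJJL}. The usual argument for the
extended relations is that the Steinmann relations ought to hold on every
Riemann sheet~\cite{Cosmic,Review}. They have been checked in many amplitudes
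and integrals~\cite{HLY}, but we know of no derivation for the amplitude.

Here we give such a derivation within the hexagon bootstrap. It cannot come
from the function space alone, because from weight four onward there are
Steinmann functions that violate the extended relations. Our first result is a
classification of these functions at all weights. Let $S_n$ be the space of
weight-$n$ Steinmann hexagon symbols and $S_n^{\rm ext}$ the extended Steinmann
subspace. Let $K_n\subset S_n$ be spanned by the symbols of the ``$K$
functions'' of ref.~\cite{CDMvH}, which are harmonic polylogarithms (HPLs) in
one cross ratio multiplied by logarithms. We prove that for all $n\geq1$,
\be
S_n=S_n^{\rm ext}+K_n\,,\qquad
\dim S_n-\dim S_n^{\rm ext}=3\,\bigl(2^{n-1}+1-\Fib_{n+2}\bigr)\,,
\label{main}
\ee
where $\Fib_1=\Fib_2=1$. The $K$ functions themselves were counted in
refs.~\cite{CDMvH,Cosmic}, and through weight twelve the second equation can be
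read off from the computer results of ref.~\cite{Cosmic}. The new statement is
that no other violation occurs at any weight.

Our second result is that a Steinmann hexagon function obeys the extended
relations if and only if its strict collinear limits obey a simple adjacency
rule. The physical amplitudes pass this test. We conclude that {\it at every
loop order at which the six-particle amplitudes are Steinmann hexagon
functions, they obey the extended Steinmann relations as functions.} For the
MHV amplitude the only further input is that $R_6$ vanishes in collinear
limits. For the NMHV amplitude we also use its collinear limit, its flip
symmetry and its known final-entry condition.

We do not compute a new loop order, and we do not prove the nine-letter
conjecture or the ordinary Steinmann relations. These remain hypotheses, as in
all the work cited above.

The paper proceeds as follows. In \sect{sec:setup} we write the coproduct in
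terms of operators attached to the edges and diagonals of a hexagon. In
\sect{sec:cross} we determine the double coproducts in crossing diagonals, by
induction. We derive \eqn{main} in \sect{sec:class}, treat the collinear limits
in \sect{sec:coll}, and apply the results to the amplitudes in \sect{sec:amp}.
We conclude in \sect{sec:concl}. Appendix~\ref{sec:app} contains a short
commutator calculation.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Steinmann hexagon functions and their coproducts}
\label{sec:setup}

\subsection{Letters and coproduct operators}

The nine letters are the projective invariants of six points $z_i$ on
$\mathbb{CP}^1$~\cite{GSVV,DDvHP}. We write $(ij)=z_i-z_j$ and drop overall
signs. The cross ratios are
\be
u=\frac{(12)(45)}{(14)(25)}\,,\qquad
v=\frac{(23)(56)}{(25)(36)}\,,\qquad
w=\frac{(34)(16)}{(36)(14)}\,.
\label{uvw}
\ee
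We use the basis of letters of ref.~\cite{Cosmic}, in which $m_u=(1-u)/u$, and
similarly for $m_v$ and $m_w$:
\be
\begin{aligned}
a&=\tfrac{(12)(45)(36)^2}{(23)(34)(56)(16)}\,,&
b&=\tfrac{(23)(56)(14)^2}{(12)(34)(45)(16)}\,,&
c&=\tfrac{(34)(16)(25)^2}{(12)(23)(45)(56)}\,,\\[1mm]
m_u&=\tfrac{(15)(24)}{(12)(45)}\,,&
m_v&=\tfrac{(26)(35)}{(23)(56)}\,,&
m_w&=\tfrac{(13)(46)}{(34)(16)}\,,\\[1mm]
y_u&=\tfrac{(13)(26)(45)}{(12)(35)(46)}\,,&
y_v&=\tfrac{(15)(23)(46)}{(13)(24)(56)}\,,&
y_w&=\tfrac{(16)(24)(35)}{(15)(26)(34)}\,.
\end{aligned}
\label{letters}
\ee
The shift $z_i\to z_{i+1}$ sends $u\to v\to w\to u$. The shift
$z_i\to z_{i+3}$ is parity, which inverts the $y_i$.

Let $F$ be an iterated integral in these letters. Its differential,
$dF=\sum_\phi F^\phi\,d\ln\phi$, defines the coproduct components $F^\phi$.
They are unique because iterated integrals are linearly independent over the
rational functions~\cite{Brown}. We denote the operators $F\mapsto F^\phi$ by
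capital letters $A,B,C,M_u,M_v,M_w,Y_u,Y_v,Y_w$. For example, $BCF=F^{b,c}$.
These operators are derivations. They act on symbols by removing the last
entry, and for symbols all products below are shuffle products.

We can also expand in the differences $(ij)$,
\be
dF=\sum_{i<j}(D_{ij}F)\,d\ln(ij)\,,\qquad D_{ji}=D_{ij}\,.
\ee
From \eqn{letters} we read off
\be
\begin{gathered}
D_{36}=2A\,,\qquad D_{14}=2B\,,\qquad D_{25}=2C\,,\\
D_{15}=M_u+Y_v-Y_w\,,\qquad D_{24}=M_u-Y_v+Y_w\,,\\
D_{34}=C-A-B-M_w-Y_w\,,\qquad D_{16}=C-A-B-M_w+Y_w\,,
\end{gathered}
\label{dict}
\ee
together with the cyclic images. These operators obey the infinitesimal braid
relations~\cite{Kohno} on the sphere,
\be
\sum_{j\neq i}D_{ij}=0\,,\qquad
[D_{ij},D_{kl}]=0\quad\hbox{for $i,j,k,l$ distinct.}
\label{braid}
\ee
The first relation, which we call the sum rule, is projective invariance. The
second is the double residue of $d^2F=0$ at $(ij)=(kl)=0$.

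Let $D_{ijk}=D_{ij}+D_{ik}+D_{jk}$. The sum rules give $D_{ijk}=D_{lmn}$ for
complementary triples. Hence $D_{ijk}$ commutes with $D_{pq}$ whenever $p$ and
$q$ are both inside, or both outside, the triple.

It helps to picture $1,\ldots,6$ as the vertices of a hexagon. There are six
{\it short} diagonals $(i,i+2)$ and three {\it long} diagonals $(i,i+3)$. The
operators of two crossing diagonals commute.

A {\it word} is a product of operators, and its {\it degree} is the number of
factors. The {\it length} of $F$ is the largest degree $k$ of a word that does
not annihilate it. It differs from the weight only in that transcendental
constants have length zero. Words of degree $k$ map $F$ to constants. These
constants are the coefficients of an integrable tensor, the {\it leading
symbol} of $F$. If a homogeneous combination of words annihilates $F$, it also
annihilates the leading symbol.

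\subsection{Branch cuts and Steinmann relations}

The space of Steinmann hexagon functions is closed under taking coproduct
components. Each of its elements $F$ has the following two
properties~\cite{DDvHP,CDMvH}.
\begin{enumerate}
\item Branch cuts. The components $F^{m_u}=F^{1-u}$, $F^{y_v}$ and $F^{y_w}$
vanish at $(u,v,w)=(1,0,0)$, and similarly for the cyclic images.
\item Steinmann relations. Near $u=v=w=\infty$, where $a,b,c\to0$, the function
is a sum of terms each containing only one of $\ln a$, $\ln b$ and $\ln c$.
\end{enumerate}
The other six letters tend to nonzero constants as $a,b,c\to0$. Therefore the
leading term of $F^{b,c}$ is the derivative of the leading term of $F$ with
respect to $\ln b$ and $\ln c$, and it vanishes. In view of \eqn{dict}, the two
properties imply the following rule.
\begin{quote}
{\bf (N)} Let $O$ be one of $D_{i,i+2}$, $Y_u$, $Y_v$, $Y_w$, $AB$, $BC$ or
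$CA$. If $OF$ is a constant, then $OF=0$.
\end{quote}
The space $\bigoplus_nS_n$ of Steinmann symbols also obeys (N), where a
constant means a symbol of weight zero. In that case (N) is just the first
entry condition together with the Steinmann condition on the first two entries.

From now on $\cV$ denotes either the space of Steinmann hexagon functions or
the space of their symbols. Applying (N) to the iterated coproducts of
$F\in\cV$ shows that the leading symbol of $F$ is a Steinmann symbol. In
particular its first entry is a combination of $u,v,w$. Its first two entries
lie in the known space~\cite{CDMvH}
\be
S_2=\Span\{\,a\otimes a,\ b\otimes b,\ c\otimes c,\
u\otimes m_u,\ v\otimes m_v,\ w\otimes m_w\,\}\,.
\label{S2}
\ee

\subsection{Functions built from fewer letters}

Let $\cU$ be the algebra generated by the $D_{ij}$, subject to \eqn{braid}. We
need two kinds of subspaces of its generators,
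\begin{align}
T_k&=\Span\{D_{ik}\,|\,i\neq k\}\,,\\
J_u&=\Span\{A,M_v,M_w,Y_u,Y_v,Y_w\}\nonumber\\
&=\Span\{D_{36},D_{13},D_{35},D_{26},D_{46},Y_w\}\,,
\end{align}
as well as the cyclic images $J_v$ and $J_w$. In appendix~\ref{sec:app} we show
that each of these subspaces $J$ satisfies
\be
\cU J=J\,\cU\,.
\label{ideal}
\ee
Thus an operator from $J$ can be moved to either end of a word. It follows that
if $JF=0$, then $J$ annihilates every iterated coproduct of $F$. It also
follows that if $J$ annihilates the first entry of an integrable symbol, then
it annihilates every entry.

For $J=T_k$ this says that $z_k$ appears nowhere in the symbol. For $J=J_u$ it
says that only the letters $b$, $c$ and $m_u$ appear. We write $\cR_u$ for the
space of all iterated integrals annihilated by $J_u$, with no condition on
their branch cuts. Since $bc=1/u^2$, it consists of polynomials in $\ln c$
whose coefficients are HPLs in $u$. We define $\cR_v$ and $\cR_w$ cyclically.
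The three spaces have only the constants in common.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Double coproducts in crossing diagonals}
\label{sec:cross}

In this section we prove that every $F\in\cV$ obeys
\begin{gather}
D_pD_qF=0\qquad\hbox{if $p$ and $q$ cross and at least one is short,}
\label{short}\\
BCF\in\cR_u\,,\qquad CAF\in\cR_v\,,\qquad ABF\in\cR_w\,.
\label{long}
\end{gather}
The twelve relations~(\ref{short}) are part of cluster adjacency. They were
observed to follow from the {\it extended} Steinmann
relations~\cite{DFG,Cosmic}, and a proof of that implication has been
announced~\cite{HJJL}. We need them without assuming the extended relations.

\subsection{General setup}

We argue by induction on the length of $F$. For length at most one there is
nothing to prove. Suppose that eqs.~(\ref{short}) and~(\ref{long}) hold for all
the coproduct components of $F$. Let $G=D_pD_qF$, with $p$ and $q$ crossing.
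Two rules give information about the derivatives of $G$.
\begin{enumerate}
\item[(i)] If a diagonal $r$ crosses $p$, then $D_rG=D_rD_p(D_qF)$. The same
holds with $p$ and $q$ exchanged.
\item[(ii)] If an operator $O$ of degree one commutes with $D_p$ and $D_q$,
then $OG=D_pD_q(OF)$.
\end{enumerate}
In both cases the induction hypothesis applies to the right-hand side. Up to
cyclic shifts of the labels there are three pairs to consider: $(13)(24)$,
$(13)(25)$ and $(14)(25)$.

\subsection{Two short diagonals}

Let $G=D_{13}D_{24}F$. By rule (i), $G$ is annihilated by $D_{24}$, $D_{25}$,
$D_{26}$, $D_{13}$, $D_{35}$ and $D_{36}$. By rule (ii), it is annihilated by
$D_{56}$, $D_{135}$, $D_{136}$, $D_{245}$ and $D_{246}$. The last four
conditions then give
\be
D_{15}G=D_{16}G=D_{45}G=D_{46}G=0\,.
\ee
Hence $T_5G=T_6G=0$, and the leading symbol of $G$ contains neither $z_5$ nor
$z_6$.

Suppose that $G$ is not constant. Its first entry is then made of combinations
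$u^iv^jw^k$. By \eqn{uvw}, the exponents of $(45)$, $(56)$ and $(16)$ in such a
combination are $i$, $j$ and $k$, so all three vanish. This is a contradiction.
Therefore $G$ is a constant, and $G=0$ by (N).

\subsection{A short and a long diagonal}

Let $G=D_{13}D_{25}F$. Rule (i) gives $D_{13}G=D_{46}G=D_{24}G=D_{26}G=0$. It
also gives
\be
f\equiv D_{14}G=4BC(D_{13}F)\in\cR_u\,,\qquad
g\equiv D_{36}G=4CA(D_{13}F)\in\cR_v\,.
\label{fg}
\ee
Rule (ii) gives $D_{134}G=D_{136}G=0$. Together with the sum rules at the
points 4 and 6, these relations fix all the derivatives in $z_4$ and $z_6$:
\be
\begin{aligned}
D_{14}G&=-D_{34}G=f\,,&\qquad D_{24}G&=D_{45}G=D_{46}G=0\,,\\
D_{36}G&=-D_{16}G=g\,,&\qquad D_{26}G&=D_{56}G=0\,.
\end{aligned}
\label{G46}
\ee

Next we show that $f$ does not depend on $z_6$. The operators $D_{26}$,
$D_{36}$ and $D_{46}$ lie in $J_u$, so they annihilate $f$. Moreover
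$D_{56}f=D_{14}D_{56}G=0$. The sum rule then gives $D_{16}f=0$, so $T_6f=0$.
In the same way, $D_{14}$, $D_{24}$ and $D_{46}$ lie in $J_v$ and
$D_{45}g=D_{36}D_{45}G=0$, so $T_4g=0$. We have found that
\be
T_6T_4\,G=T_4T_6\,G=0\,.
\ee
By \eqn{ideal}, $G$ is annihilated by every word that has one factor in $T_4$
and another factor in $T_6$. In other words, no term of the leading symbol $s$
of $G$ contains $z_4$ in one entry and $z_6$ in another.

Suppose that $G$ has length at least two, and expand the first two entries of
$s$ in the basis~(\ref{S2}). We extract four coefficients in turn.
\begin{itemize}
\item The pair $(34)\otimes(36)$ occurs only in $a\otimes a$.
\item The pair $(16)\otimes(14)$ occurs only in $b\otimes b$.
\item The pair $(34)\otimes(46)$ occurs only in $w\otimes m_w$.
\item Among the three remaining basis elements, $(45)\otimes(56)$ occurs only
in $c\otimes c$.
\end{itemize}
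All four pairs are forbidden. Therefore
\be
s=u\otimes m_u\otimes s'+v\otimes m_v\otimes s''\,.
\ee
The first entry $(45)$ occurs only in the first term, so $s'$ is free of $z_6$.
The first entry $(56)$ occurs only in the second term, so $s''$ is free of
$z_4$.

Each of the two terms is integrable by itself. This is clear in the first two
entries, and in later entries it holds because $u$ and $v$ are independent
letters. The first entry of the first term is annihilated by $J_u$, so all its
entries are combinations of $b$, $c$ and $m_u$. The combinations free of $z_6$
are spanned by $u$ and $m_u$. Likewise the second term involves only $v$ and
$m_v$.

None of the letters $u,m_u,v,m_v$ contains $(34)$ or $(16)$. Hence
$D_{34}s=D_{16}s=0$. Since $s$ obeys the homogeneous relations in \eqn{G46}, it
follows that $T_4s=T_6s=0$. But $u$ contains $z_4$ and $v$ contains $z_6$, so
$s=0$. This is a contradiction.

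Thus $G$ has length at most one,
\be
G=\lambda_u\ln u+\lambda_v\ln v+\lambda_w\ln w+\hbox{const}\,.
\ee
Equation~(\ref{G46}) gives $\lambda_u=D_{45}G=0$, $\lambda_v=D_{56}G=0$ and
$\lambda_w=-f$. So $f$ is a constant. It vanishes by \eqn{fg} and (N). Then $G$
is a constant, and $G=0$ by (N) again.

\subsection{Two long diagonals}

Let $G=BCF$. We have to show that $J_uG=0$. By rule (i), $G$ is annihilated by
$D_{13}$, $D_{46}$, $D_{35}$ and $D_{26}$. Since $A$, $B$ and $C$ commute,
\be
AG=BC(AF)=CA(BF)=AB(CF)\,.
\ee
By induction this function lies in $\cR_u\cap\cR_v\cap\cR_w$. It is therefore
constant, and it vanishes by (N).

It remains to treat $f\equiv Y_wG$. The operator
\be
\eta=D_{134}-D_{146}=D_{13}-D_{46}-2Y_w
\label{eta}
\ee
commutes with $B$ and $C$. Rule (ii) gives $-2f=\eta G=BC(\eta F)$, so
$f\in\cR_u$. Now the product
\be
y_uy_vy_w=\frac{(23)(45)(16)}{(12)(34)(56)}
\ee
contains no diagonal. Its logarithm is annihilated by $D_{36}$, $D_{13}$,
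$D_{35}$, $D_{26}$ and $D_{46}$, while $Y_w$ maps it to one. It follows that
\be
G'=G-f\,\ln(y_uy_vy_w)
\ee
is annihilated by $J_u$, so that $G'\in\cR_u$.

Suppose that $f\neq0$. Since $f\in\cR_u$, there is a word $p$ in $B$, $C$ and
$M_u$ for which $pf$ is a nonzero constant. These three operators annihilate
$\ln(y_uy_vy_w)$, so
\be
pG=pG'+(pf)\ln(y_uy_vy_w)\,,\qquad Y_w(pG)=pf\,.
\ee
As $pG\in\cV$, this contradicts (N). Hence $f=0$, and the induction is complete.

\subsection{Consequences}
\label{sec:conseq}

Consider the operators on $\cV$ that contain a forbidden pair,
\be
I_u=\cU\,BC\,\cU\,,\qquad I_v=\cU\,CA\,\cU\,,\qquad I_w=\cU\,AB\,\cU\,.
\ee
By definition, $F$ obeys the extended Steinmann relations if
$I_uF=I_vF=I_wF=0$.

Equation~(\ref{long}) says that $J_u\,BC=0$ on $\cV$. We also have $BC\,J_u=0$.
Indeed, $D_{13}$, $D_{46}$, $D_{35}$ and $D_{26}$ each cross $(14)$ or $(25)$,
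so for them \eqn{short} applies. The two remaining generators of $J_u$ may be
taken to be $A$ and $\eta$, and they commute with $BC$. Using \eqn{ideal} we
obtain
\be
J_uI_u=I_uJ_u=0\qquad\hbox{on $\cV$,}
\label{twosided}
\ee
together with the cyclic images. This identity is the basis for the rest of the
paper. It says that {\it a word containing $BC$ vanishes if any of its other
factors lies in $J_u$}. Consequently $I_u$ is spanned by words in $B$, $C$ and
$M_u$ alone.

Inside such words there is one more relation. Let
\be
\delta=B-C\,.
\ee
Modulo $J_u$ we have $\delta\equiv-D_{34}$ and $M_u\equiv D_{15}$, and these two
operators commute. Also $\delta$ commutes with $B$ and $C$. Hence $\delta$ can
be moved freely through any word in $I_u$.

As a first application, let $F\in\cV$ be parity odd. If $I_uF\neq0$, then some
word of $I_u$ in $B$, $C$ and $M_u$ maps $F$ to a nonzero constant. These
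operators preserve parity, and a constant cannot be odd. The same holds for
$I_v$ and $I_w$. Therefore {\it every parity-odd Steinmann hexagon function
obeys the extended Steinmann relations.}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Classifying the violations}
\label{sec:class}

We now prove \eqn{main}. In this section we write $M=M_u$, and we set
\be
K_n=(S_n\cap\cR_u)+(S_n\cap\cR_v)+(S_n\cap\cR_w)\,.
\ee

\subsection{An upper bound}

We claim that $I_u$ is spanned by the operators
\be
\delta^k\,p\,BC\,q\,,
\label{normal}
\ee
where $p$ and $q$ are words in $B$ and $M$, and $pB$ has no two adjacent $B$'s.
Without the last restriction this follows from \sect{sec:conseq} and
$C=B-\delta$. If $p$ ends in $B$, we commute that factor through $BC$. If $p$
contains $BB$, we use $BB=\delta B+BC$, and in the second term we regard the
new $BC$ as the distinguished one. Both steps shorten $p$, which proves the
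claim.

Let $F\in S_n$. The operators~(\ref{normal}) of degree $n$ map $F$ to numbers.
If $p$ is empty, the number vanishes by the Steinmann condition. If $p$ begins
with $M$, it vanishes by the first entry condition. In both cases we first move
$\delta^k$ to the right. The remaining operators are those for which $p$ begins
with $BM$, and we call them {\it active}.

The map $pBCq\mapsto pBBq$ identifies the active operators having $k=n-\ell$
with the words of degree $\ell$ that begin with $BM$ and contain $BB$. There
are $\Fib_{j+2}$ words of degree $j$ without $BB$. Hence the number of active
operators of degree $n$ is
\be
d_n=\sum_{\ell=2}^n\bigl(2^{\ell-2}-\Fib_\ell\bigr)=2^{n-1}+1-\Fib_{n+2}\,.
\ee
Including the cyclic images, we obtain a linear map
\be
S_n\longrightarrow\mathbb{Q}^{3d_n}
\label{viol}
\ee
whose kernel is exactly $S_n^{\rm ext}$.

\subsection{Saturating the bound with $K$ symbols}

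For $F\in\cR_u$ the differential is
\be
dF=(BF)\,d\ln(bc)+(MF)\,d\ln m_u-(\delta F)\,d\ln c\,.
\ee
Any word in $bc=1/u^2$ and $m_u$ is integrable, and so is its shuffle product
with any power of $\ln c$. The weight-$n$ symbols in $\cR_u$ therefore
correspond to {\it all} linear functionals on the degree-$n$ part of
\be
\cA=\mathbb{Q}[\delta]\langle B,M\rangle\,,
\ee
the free algebra on $B$ and $M$ with a central element $\delta$ adjoined.

A basis of $\cA$ consists of the elements~(\ref{normal}), together with the
elements $\delta^kr$ in which the word $r$ does not contain $BB$. Indeed,
$BC=BB-\delta B$, so this set is related to the monomial basis by a
transformation that is triangular in the power of $\delta$.

Choose a functional that takes arbitrary values on the $d_n$ active elements
and vanishes on the rest of this basis. Multiplying any basis element on the
left by $M$ gives a basis element that is not active. The functional thus
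vanishes on $M\cA$, which is the first entry condition. The space $BC\cA$ is
spanned by the elements~(\ref{normal}) with $p$ empty. The functional vanishes
there too, which is the Steinmann condition.

The resulting symbol lies in $S_n\cap\cR_u$. It is annihilated by $I_v$ and
$I_w$, because it does not contain the letter $a$. Repeating the construction
for $v$ and $w$, we see that $K_n$ maps onto $\mathbb{Q}^{3d_n}$ in \eqn{viol}.
This proves both statements in \eqn{main}.

\subsection{Examples}

The first violation occurs at weight four. The only active operator in $I_u$ is
$BM\,BC$, and the construction above gives a multiple of
\be
u\otimes m_u\otimes u\otimes u\,.
\ee
Its last two entries contain $b\otimes c$, because $u=(bc)^{-1/2}$. Every
symbol in $S_4$ is an extended Steinmann symbol plus a combination of this one
and its two cyclic images.

\begin{table}[t]
\centering
\begin{tabular}{c||c|c|c|c|c|c|c|c|c}
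\hline\hline
Weight $n$ & 4 & 5 & 6 & 7 & 8 & 9 & 10 & 11 & 12\\
\hline
$\dim S_n$ & 29 & 63 & 134 & 277 & 562 & 1117 & 2192 & 4263 & 8240\\
$\dim S_n^{\rm ext}$ & 26 & 51 & 98 & 184 & 340 & 613 & 1085 & 1887 & 3224\\
\hline
$3d_n$ & 3 & 12 & 36 & 93 & 222 & 504 & 1107 & 2376 & 5016\\
\hline\hline
\end{tabular}
\caption{The dimensions computed in ref.~\cite{Cosmic}, and their difference
as given by \eqn{main}.}
\label{tab:dims}
\end{table}

Table~\ref{tab:dims} compares \eqn{main} with the published dimensions. They
agree at every weight. The formula also gives new values. The cluster-adjacent
spaces constructed in ref.~\cite{HJJL} coincide with $S_n^{\rm ext}$, by
\eqn{short}. At weights 13, 15, 17 and 19 their dimensions are $5431$, $14787$,
$38472$ and $96536$. It follows that
\be
\begin{aligned}
\dim S_{13}&=15892\,,&\qquad \dim S_{15}&=59151\,,\\
\dim S_{17}&=222540\,,&\qquad \dim S_{19}&=850133\,.
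\end{aligned}
\ee

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Collinear limits}
\label{sec:coll}

We return to the general setting, in which $\cV$ may consist of functions or of
symbols.

\subsection{Coproducts in the collinear limit}

The collinear limit $w\to0$, $v\to1-u$ corresponds to $z_3\to z_4$ and
$z_6\to z_1$. We write $[F]$ for the limit of $F$, keeping logarithms and
dropping power corrections. With $x=u/(1-u)$, the letters become
\be
\begin{gathered}
a\to\frac{x}{w}\,,\qquad b\to\frac{1}{xw}\,,\qquad c\to\frac{w}{u(1-u)}\,,\\
m_u\to\frac1x\,,\qquad m_v\to x\,,\qquad m_w\to\frac1w\,,\qquad y_u,y_v\to1\,,
\end{gathered}
\ee
while $y_w$ remains free. The four letters $x$, $w$, $c$ and $y_w$ are
multiplicatively independent in the limit, and
\be
d[F]=[XF]\,d\ln x-[WF]\,d\ln w+[CF]\,d\ln c+[Y_wF]\,d\ln y_w\,,
\label{dcoll}
\ee
where
\be
X=A-B-M_u+M_v\,,\qquad W=A+B+M_w\,.
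\ee
Thus words in $X$, $W$ and $C$ extract the iterated coproducts of $[F]$.

Since $2M_w=D_{13}+D_{46}$, \eqn{short} gives $CM_w=0$. Hence
\be
CW=CB+CA\qquad\hbox{on $\cV$.}
\label{CW}
\ee
If $F$ obeys the extended Steinmann relations, it follows that
\be
[\,p\,CW\,q\,F\,]=0\qquad\hbox{for all words $p,q$ in $X,W,C$.}
\label{rule}
\ee
In terms of the letters $x$, $w$ and $c$, this rule says that $c$ is never
followed directly by $w$ in the collinear limit.

\subsection{Every violation survives the limit}

We now prove a converse: {\it if $F\in\cV$ obeys \eqn{rule}, then
$I_uF=I_vF=0$.} The point is that the two terms in \eqn{CW} cannot cancel each
other.

We replace $X,W,C$ by the equivalent basis
\be
P=-X-W\,,\qquad Q=X-W\,,\qquad Z=W-C\,.
\ee
These operators reduce as follows:
\be
\begin{array}{l|ccc}
 & P & Q & Z\\ \hline
\hbox{modulo $J_u$} & M_u & -2B-M_u & B-C\\
\hbox{modulo $J_v$} & -2A-M_v & M_v & A-C
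\end{array}
\label{PQZ}
\ee
In each row they form a basis of the three surviving operators. By
\eqn{twosided}, the operators $pCBq$ therefore span $I_u$, and the operators
$pCAq$ span $I_v$, where $p$ and $q$ are words in $P,Q,Z$. In the first row $Z$
reduces to $\delta$, and in the second row to the cyclic image of $-\delta$. So
$Z$ can be moved freely in both kinds of words.

Suppose that $I_uF$ or $I_vF$ is nonzero. Let $d$ be the largest degree in
which an element of $I_u$ or $I_v$ acts nontrivially on $F$. For words $p,q$ of
total degree $d-2$, define
\be
\alpha=p\,CB\,q\,F\,,\qquad \beta=p\,CA\,q\,F\,.
\ee
By the choice of $d$, every coproduct component of $\alpha$ and $\beta$
vanishes. They are therefore constants, and equal to their collinear limits.
Equations~(\ref{CW}) and~(\ref{rule}) give
\be
\alpha+\beta=0\,.
\ee
We may move every factor of $Z$ from $p$ into $q$ without changing $\alpha$ or
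$\beta$. Three cases remain.
\begin{enumerate}
\item The word $p$ is empty. Then $\alpha=CB(qF)$, which vanishes by (N).
\item The word $p$ begins with $P$. In $\alpha$ we may replace this factor by
$D_{24}$, since $P\equiv M_u\equiv D_{24}$ modulo $J_u$. Then $\alpha=0$ by (N).
\item The word $p$ begins with $Q$. In $\beta$ we may replace this factor by
$D_{35}$, since $Q\equiv M_v\equiv D_{35}$ modulo $J_v$. Then $\beta=0$ by (N).
\end{enumerate}
In every case $\alpha=\beta=0$. This contradicts the choice of $d$, and proves
the statement.

A second collinear limit tests $I_w$ in the same way. We conclude that a
Steinmann hexagon function obeys the extended Steinmann relations if and only
if it obeys \eqn{rule} and one cyclic image of that equation. In particular,
every Steinmann hexagon function that vanishes in two of the collinear limits
obeys the extended relations.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
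\section{The six-particle amplitudes at $L$ loops}
\label{sec:amp}

\subsection{The MHV amplitude}

The Steinmann relations apply to the amplitude divided by the BDS-like
ansatz~\cite{CDMvH}. In the MHV case this quantity is
\be
\cE=\exp\Bigl[R_6+\tfrac14\Gamma_{\rm cusp}\,\cE^{(1)}\Bigr]\,,\qquad
\cE^{(1)}=\sum_{i=1}^3{\rm Li}_2(1-1/u_i)\,,
\ee
where $(u_1,u_2,u_3)=(u,v,w)$ and $\Gamma_{\rm cusp}$ is the cusp anomalous
dimension. A further coupling-dependent constant factor, as used in
ref.~\cite{Cosmic}, would not affect the argument.

Suppose that the $L$-loop coefficient $\cE^{(L)}$ is a Steinmann hexagon
function. The remainder function vanishes in the collinear limit. The inversion
formula for the dilogarithm then gives
\be
[\cE]=\exp\Bigl[-\tfrac18\Gamma_{\rm cusp}
\bigl(\ln^2x+\ln^2w+4\zeta_2\bigr)\Bigr]\,.
\label{Ecoll}
\ee
Thus $[\cE^{(L)}]$ is a polynomial in $\ln x$ and $\ln w$. The letter $c$ occurs
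in none of its coproducts, so \eqn{rule} holds. The other collinear limits are
of the same form. By \sect{sec:coll},
\be
I_u\cE^{(L)}=I_v\cE^{(L)}=I_w\cE^{(L)}=0\,.
\label{MHV}
\ee
These are the extended Steinmann relations, as identities between functions.

\subsection{The NMHV amplitude}

The NMHV amplitude is described by a parity-even function $E(u,v,w)$ and a
parity-odd function $\tilde E$, whose cyclic sum we take to vanish. They
multiply dual superconformal invariants. Suppose that the $L$-loop coefficients
$E^{(L)}$ and $\tilde E^{(L)}$ are Steinmann hexagon functions. We suppress the
label $L$.

The function $\tilde E$ obeys the extended relations because it is parity odd,
as shown in \sect{sec:conseq}. For $E$ we use three known properties, which
hold at each loop order:
\begin{gather}
E(u,v,w)=E(w,v,u)\,,\label{flip}\\
[E(u,v,w)+E(w,u,v)]=2\,[\cE]\,,\label{Ncoll}\\
E^a=E^c=E^{m_v}=0\quad\hbox{for $E=E(u,v,w)$.}\label{final}
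\end{gather}
The first is dihedral symmetry. The second expresses the vanishing of the loop
corrections to the ratio function in the collinear limit~\cite{DDHNMHV,DvH}.
The third is part of the final-entry condition that follows from the $\bar Q$
equation~\cite{CHH,DvH}.

The space $I_v$ is spanned by words in $C$, $A$ and $M_v$. By \eqn{final}, each
of these operators annihilates $E(u,v,w)$. Hence
\be
I_v\,E(u,v,w)=0\,,\qquad I_u\,E(w,u,v)=0\,,
\ee
where the second equation is a cyclic image of the first. By eqs.~(\ref{Ncoll})
and~(\ref{Ecoll}), the sum $E(u,v,w)+E(w,u,v)$ obeys \eqn{rule}, and so it is
annihilated by $I_u$. Therefore $I_uE(u,v,w)=0$. The flip~(\ref{flip}) turns
this equation into $I_wE(u,v,w)=0$. Thus $E$ also obeys the extended Steinmann
relations.

Combining these results with \eqn{short}, we find that $\cE$, $E$, $\tilde E$
and all their iterated coproducts are annihilated by $D_pD_q$ for all fifteen
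pairs of crossing diagonals. This is the cluster adjacency property conjectured
in ref.~\cite{DFG}, for six particles.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Conclusions}
\label{sec:concl}

We have shown that the extended Steinmann relations are not an independent
assumption of the hexagon bootstrap. Integrability, physical branch cuts and
the ordinary Steinmann relations confine every violation to the letters
$b,c,m_u$ and their cyclic images. This leads to the all-weight
classification~(\ref{main}). The violations that remain all survive in a
collinear limit, and the known behavior of the amplitudes excludes them.

Consequently, once the constraints of \sect{sec:amp} are imposed, the Steinmann
and extended Steinmann ans\"atze have the same solutions at every loop order.
For instance, the eleven-loop symbols of ref.~\cite{HJJL} were shown to be
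unique within the cluster-adjacent space. They are therefore unique within the
full Steinmann space, whose dimension at weight 22 is larger by
$3d_{22}=6{,}152{,}355$.

Several questions remain open. We have determined the difference between
$\dim S_n$ and $\dim S_n^{\rm ext}$, but not either dimension separately. It
would be interesting to know whether the symbols outside $K_n$ grow more slowly
than any exponential. For seven particles, one can ask whether the violations
of the extended relations are again confined to small subalphabets, and whether
collinear limits detect them. Finally, the nine-letter conjecture itself is
still unproved. Our results show that a proof of it, together with the ordinary
Steinmann relations, would establish the extended relations as well.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\appendix
\section{Commutators of the coproduct operators}
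\label{sec:app}

Here we prove \eqn{ideal}. It suffices to show that
\be
[J,D_{kl}]\subset[J,J]\qquad\hbox{for all $k,l$.}
\label{JJ}
\ee
Indeed, for $j\in J$ the difference $jD_{kl}-D_{kl}j$ is then a sum of products
of two elements of $J$. Induction on the degree of a word $q$ gives
$jq\in\cU J$, and in the same way $qj\in J\,\cU$.

Define $\langle ijk\rangle=[D_{ij},D_{jk}]$. Because $D_{ijk}$ commutes with
each of its three terms, $\langle ijk\rangle$ is totally antisymmetric. Every
nonzero commutator of two $D$'s is of this form. The sum rule gives, for each
pair $i,j$,
\be
\sum_{k\neq i,j}\langle ijk\rangle=0\,.
\label{pair}
\ee

For $J=T_k$, a nonzero commutator of $D_{ik}$ with another $D$ has the form
$\pm\langle ijk\rangle=\pm[D_{ik},D_{jk}]$. This proves \eqn{JJ}. It is the
familiar statement that $T_k$ generates the kernel of the map that forgets the
point $z_k$.

The space $J_u$ is spanned by $D_{13}$, $D_{35}$, $D_{26}$, $D_{46}$, $D_{36}$
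and $\xi=D_{34}-D_{16}=-2Y_w$. It lies in $T_3+T_6$. We therefore need to show
that $[J_u,J_u]$ contains the sixteen triples that involve the index 3 or 6.
Commutators among the first five generators give
\be
\langle135\rangle\,,\quad\langle246\rangle\,,\quad\langle136\rangle\,,\quad
\langle236\rangle\,,\quad\langle346\rangle\,,\quad\langle356\rangle\,.
\ee
The commutators of $\xi$ with $D_{35}$, $D_{26}$, $D_{13}$ and $D_{46}$ then
give, respectively,
\be
\langle345\rangle\,,\quad\langle126\rangle\,,\quad
\langle134\rangle\,,\quad\langle146\rangle\,.
\ee
Finally, \eqn{pair} for the pairs $13$, $35$, $26$, $46$, $34$ and $16$ gives,
respectively,
\be
\langle123\rangle\,,\quad\langle235\rangle\,,\quad\langle256\rangle\,,\quad
\langle456\rangle\,,\quad\langle234\rangle\,,\quad\langle156\rangle\,.
\ee
These are all sixteen triples. The results for $J_v$ and $J_w$ follow by cyclic
symmetry.

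\end{document}
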